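\documentclass{amsart}

\usepackage[a4paper, margin=3.2cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\ptl}{\partial}
\newcommand{\sg}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\escpr}[1]{\langle#1\rangle}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cp}{Cap}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

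\title[Capacity and mean curvature]{The optimal mean curvature bound for capacity under a lower Ricci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{31C12, 31C15, 53C21, 53E10, 35J92}
\keywords{capacity, equilibrium potential, mean curvature, Ricci curvature, elliptic regularization}

\begin{abstract}
Let $K$ be any compact set with smooth boundary in a complete $(n+1)$-dimensional manifold with $\ric\ge -nk^2$, $n\ge2$. For $p\ge 2$ we prove $\cp_p(K)\le\int_{\ptl K}c_p(H)\,dA$, where $H$ is the mean curvature of $\ptl K$ and $c_p(h)$ is the $p$-capacity per unit area of the model end with mean curvature $h$. The integrand is the smallest possible, and all cases of equality are determined. In particular, $\cp_2(K)\le(n-1)\int_{\ptl K}H_+\,dA$ if $\ric\ge 0$, and $\cp_2(K)\le\int_{\ptl K}(1+H)_+\,dA$ in a $3$-manifold with $\ric\ge-2$. For $1<p<2$ the inequality is false, and we prove a sharp averaged version of it.
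\end{abstract}

\maketitle

\section{Introduction}

Given $p>1$, the $p$-capacity of a compact subset $K$ of a complete non-compact Riemannian manifold $M^{n+1}$ is
\[
\cp_p(K)=\inf\int_M|\nabla v|^p\,dV,
\]
where $v$ ranges over the compactly supported Lipschitz functions equal to $1$ on $K$. For $p=2$ this is the charge held by the conductor $K$ at unit potential. It depends on the whole exterior of $K$, and one would like to estimate it from data on $\ptl K$ alone; see \cite{PS} and \cite{Gri} for background. Throughout the paper $n\ge2$, and $H$ is the average of the principal curvatures of $\ptl K$, positive for Euclidean balls.

The classical estimate of this kind is Szeg\H{o}'s inequality for convex bodies in $\rr^3$ \cite{PS},
\begin{equation}\label{eq:szego}
\cp_2(K)\le\int_{\ptl K}H\,dA.
\end{equation}
Hurtado, Palmer and Ritor\'e \cite[Thm.~3.5]{HPR} showed, without convexity, that if $\ric\ge0$ and $H\le H_0$ for a constant $H_0>0$, then
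\begin{equation}\label{eq:hpr}
\cp_2(K)\le(n-1)\,H_0\vol(\ptl K).
\end{equation}
They also proved the reverse inequality in Cartan-Hadamard manifolds, when the principal curvatures are at least $H_0$.

Later upper bounds come from three methods. The first is the inverse mean curvature flow, applied to capacity by Bray and Miao \cite{BM}. With it Freire and Schwartz \cite{FS} extended \eqref{eq:szego} to outer-minimizing sets in $\rr^{n+1}$. For $p$-capacities of convex, or star-shaped and mean convex, sets in Euclidean and hyperbolic spaces, see Xiao \cite{X}, Li, Li and Xiong \cite{LLX}, and Jin, Wan and Xiao \cite{JWX}. The second method uses the level sets of the equilibrium potential. Agostiniani and Mazzieri \cite{AM} bounded $\cp_2(K)$ in $\rr^{n+1}$ by the $L^\la$ norms of $H$ with $\la\ge2-1/n$, and their monotonicity formulas were extended to $\ric\ge0$ in \cite{AFM}. Benatti, Pluda and Pozzetta \cite{BPP} give a unified treatment of the formulas behind these two methods. The third method, that of \cite{HPR}, uses the distance to $K$. In this way Jin, L\"u and Yin \cite{JLY} recently obtained
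\begin{equation}\label{eq:jly}
\cp_p(K)\le\Big(\frac n{p-1}\Big)^{p-1}\int_{\ptl K}\max\{1,H\}^n\,dA\qquad\text{if }\ric\ge-n,
\end{equation}
and further bounds, for $\ric\ge-n$ and for $\ric\ge0$, that involve the extreme values of $H$.

In this paper we find the best integrand. Fix $k\ge0$, and assume from now on that $p<n+1$ if $k=0$. Put $y_h(r)=\cosh kr+h\,k^{-1}\sinh kr$, read as $1+hr$ if $k=0$, and
\begin{equation}\label{eq:defc}
c_p(h)=\bigg(\int_0^\infty y_h(r)^{-n/(p-1)}\,dr\bigg)^{1-p}\quad\text{if }h>-k,\qquad c_p(h)=0\quad\text{if }h\le-k.
\end{equation}
Our main result is Theorem~\ref{thm:main}:
\begin{quote}
{\it Let $K\subset M^{n+1}$ be a compact set with smooth boundary such that $\ric\ge-nk^2$ outside $K$. Then, for every $p\ge2$,
\[
\cp_p(K)\le\int_{\ptl K}c_p(H)\,dA.
\]}
\end{quote}
Equality forces every component of $M\setminus K$ that contributes to the capacity to be a warped product. Nothing is assumed about the sign of $H$, the shape of $K$, or the ends and volume growth of $M$. For $k=0$ and $p=2$ we obtain Szeg\H{o}'s inequality in the form
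\[
\cp_2(K)\le(n-1)\int_{\ptl K}H_+\,dA,\qquad H_+=\max\{H,0\},
\]
so that the maximum of $H$ in \eqref{eq:hpr} can be replaced by the average of $H_+$. The integrand in \eqref{eq:jly}, and those of the other bounds in \cite[Thms.~1.3 and 1.5]{JLY}, are pointwise at least $c_p(H)$. In fact no non-negative function of $H$ can do better than $c_p$ at any value (Remark~\ref{rem:optimal}). On the Cartan-Hadamard side, which we do not treat, the lower bound of \cite{HPR} has been given a pointwise form by Jin \cite{J}. Theorem~\ref{thm:main} is the matching upper bound.

The range $p\ge2$ is exact (Remark~\ref{rem:lens}). For the remaining exponents we prove in Theorem~\ref{thm:sub}:
\begin{quote}
{\it Let $K$ be as above, $1<p<2$ and $H_0>-k$. If the average of $c_2(H)$ over $\ptl K$ is at most $c_2(H_0)$, then
\[
\cp_p(K)\le c_p(H_0)\vol(\ptl K).
\]}
\end{quote}
Equality is attained for every $H_0$, and again only by warped products.

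The proofs are guided by the following observation. The function $c_p$ solves a Riccati equation and is convex for $p\ge2$. As a result, $e^{-(p-1)t}\int_{\Sigma_t}c_p(H)\,dA$ does not increase along a smooth flow $\Sigma_t$ with normal speed $c_p(H)^{-1/(p-1)}$, and a function of the arrival time is a good competitor for the capacity, as in \cite{PS}, \cite{BM}, \cite{FS}. For $k=0$ this is the inverse mean curvature flow, and the monotonicity is known for proper weak solutions \cite{FS}, \cite{BPP}, although such solutions need not exist \cite{Xu}. For $k>0$ it is a different, non-homogeneous flow. We never construct the flow. We work instead with smooth solutions of a regularized equation, an idea taken from Huisken and Ilmanen \cite{HI} and used for other nonlinear speeds by Schulze \cite{Sch}. We also perturb $c_p$ so that the speed is finite for all real values of $H$. This removes any need for mean convexity or for hypotheses at infinity.

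Section~2 collects facts on equilibrium potentials and on the function $c_p$. The two theorems are proved in Section~3. Section~4 gives their explicit forms for the Euclidean and hyperbolic models.

\section{Preliminaries}

Let $M$ be complete, connected and non-compact, and let $K\subset M$ be a compact set with smooth boundary, not necessarily connected. For a component $U$ of $M\setminus K$, let $\cc(U)$ be the infimum of $\int_U|\nabla v|^p\,dV$ over the Lipschitz functions with compact support in $\bar U$ and $v=1$ on $\ptl U$. Then $\cp_p(K)$ is the finite sum $\sum_U\cc(U)$, and $\cc(U)=0$ if $U$ is bounded.

The \emph{equilibrium potential} $u$ is the increasing limit of the $p$-harmonic functions equal to $1$ on $\ptl K$ and to $0$ on the boundaries of an exhaustion of $M$. We need it only to discuss equality, and we use the following standard facts \cite{HKM}, \cite{To}, \cite{Lie}. The function $u$ is $p$-harmonic in $U$, of class $C^1$ in $\bar U$, and smooth wherever $\nabla u\ne0$. Either $u\equiv1$ in $U$, or else $0<u<1$ in $U$ and $\nabla u\ne0$ on $\ptl U$. Moreover,
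\begin{equation}\label{eq:flux}
\cc(U)=\int_U|\nabla u|^p\,dV=\int_{\ptl U}|\nabla u|^{p-1}\,dA.
\end{equation}
If $W$ is a compact collar of $\ptl U$ in $\bar U$, the maximum principle for the approximating functions gives
\begin{equation}\label{eq:maxp}
u\le\max_{U\cap\ptl W}u\qquad\text{in }U\setminus W.
\end{equation}
Finally, by the uniform convexity of $L^p$ and the Poincar\'e inequality, every minimizing sequence $v_j$ for $\cc(U)$ has a subsequence such that
\begin{equation}\label{eq:minseq}
\nabla v_j\to\nabla u\ \text{ in }L^p(U),\qquad (v_j,\nabla v_j)\to(u,\nabla u)\ \text{ almost everywhere}.
\end{equation}

We now describe the comparison spaces. A \emph{model end} with mean curvature $h>-k$ is a product $\Sigma\times[0,\infty)$ with the metric $y_h(r)^2g_\Sigma+dr^2$, where $(\Sigma^n,g_\Sigma)$ is closed and connected. Write $m=n/(p-1)$ and $s=c_p^{1/(p-1)}$. Then $s$ is an increasing diffeomorphism from $(-k,\infty)$ onto $(0,\infty)$. H\"older's inequality along each ray shows that a model end has capacity $c_p(h)\vol(\Sigma)$ and equilibrium potential
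\[
\Phi_{p,h}(r)=s(h)\int_r^\infty y_h(\rho)^{-m}\,d\rho.
\]
The slice at distance $r$ has mean curvature $h_r=y_h'(r)/y_h(r)>-k$, and $\frac{d}{dr}h_r=k^2-h_r^2$. Since $y_h(r+\rho)=y_h(r)\,y_{h_r}(\rho)$, we have
\begin{equation}\label{eq:logder}
\frac1{s(h_r)}=y_h(r)^m\int_r^\infty y_h(\rho)^{-m}\,d\rho=-\frac{\Phi_{p,h}(r)}{\Phi_{p,h}'(r)}.
\end{equation}
Differentiating at $r=0$ we obtain, for $h>-k$, the equivalent equations
\begin{equation}\label{eq:riccati}
(k^2-h^2)\,s'=s^2-mhs,\qquad (k^2-h^2)\,c_p'+nh\,c_p=(p-1)\,c_p^{p/(p-1)}.
\end{equation}
Two cases are elementary:
\begin{equation}\label{eq:explicit}
c_p(h)=\Big(\frac{n+1-p}{p-1}\,h_+\Big)^{p-1}\ \text{ if }k=0,\qquad
c_p(h)=(h+k)_+^{n/2}\ \text{ if }p=1+\frac n2.
\end{equation}

\begin{lem}\label{lem:convex}
If $p\ge2$, then $c_p$ is convex in $\rr$.
\end{lem}

\begin{proof}
By \eqref{eq:explicit} and scaling we may assume $k=1$ and $m\ne2$. Let $\beta=\max\{m,2\}$, $\alpha=\beta/m$ and $\ga=s^\alpha$. Then $c_p=\ga^{n/\beta}$ with $n\ge\beta$, and $\ga$ is increasing with limit $0$ at $h=-1$. So it suffices to prove $\ga''>0$ in $(-1,\infty)$. By \eqref{eq:riccati}, $(1-h^2)\ga'=(\alpha s-\beta h)\ga$. Differentiating twice and using $\alpha s'\ga=s\ga'$, we get
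\begin{align}
(1-h^2)\ga''&=\big((\alpha+1)s-(\beta-2)h\big)\ga'-\beta\ga,\label{eq:g2}\\
(1-h^2)\ga'''&=\big((\alpha+1)s-(\beta-4)h\big)\ga''-\big(2(\beta-1)-(\alpha+1)s'\big)\ga'.\label{eq:g3}
\end{align}
At $h=1$ we have $s=m$ and $s'=m^2/(m+2)$. There \eqref{eq:g3} shows that $(m+4)\ga''/\ga'$ equals $2-m$ if $m<2$, and $2(m-2)/(m+2)$ if $m>2$. Hence $\ga''(1)>0$.

At a zero of $\ga''$, equation \eqref{eq:g2} reads $\big((\alpha+1)s-(\beta-2)h\big)s'=ms$. If $m<2$, this gives $(\alpha+1)s'=m<2(\beta-1)$. If $m>2$, then $\alpha=1$ and $\beta=m$. In this case $s>(m-1)h$, which is trivial for $h\le0$ and follows from $y_h(r)>1+hr$ for $h>0$. Thus $2s-(m-2)h>ms/(m-1)$, so $s'<m-1$, and again $(\alpha+1)s'<2(\beta-1)$. By \eqref{eq:g3}, $(1-h^2)\ga'''<0$ at every zero of $\ga''$. But at the zero closest to $1$, on either side, we would have $(1-h^2)\ga'''\ge0$. So $\ga''$ has no zeros.
\end{proof}

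Given $q\ge2$, we call a smooth function $\vp:\rr\to(0,\infty)$ \emph{$q$-admissible} if $\vp'>0$, $\vp''>0$, $\vp(h)\to0$ as $h\to-\infty$, and
\begin{equation}\label{eq:adm}
B\vp:=(k^2-h^2)\,\vp'+nh\,\vp\le(q-1)\,\vp^{q/(q-1)}.
\end{equation}
By convexity, also $\vp'(h)\to0$ as $h\to-\infty$.

\begin{lem}\label{lem:approx}
There are $q$-admissible functions $\vp_j\ge c_q$ converging locally uniformly to $c_q$.
\end{lem}

\begin{proof}
For $\tilde k>k$, let $\tilde c$ be the function $c_q$ defined with $\tilde k$ in place of $k$. For $h>-k$ the quantity $y_h(r)$ increases with $k$; when $h<0$, write it as $(1+hk^{-1}\tanh kr)\cosh kr$. Hence $\tilde c\downarrow c_q$ as $\tilde k\downarrow k$. The convergence is locally uniform, because the functions are monotone and $c_q$ is continuous.

The function $\tilde c$ is convex, and it is smooth, with positive value and slope, in a neighborhood of $[-k,\infty)$. We modify it in $(-\infty,-k)$ to get a smooth convex function $\vp_0$ that vanishes near $-\infty$, and we put $\vp=\vp_0+\delta e^h$ with $\delta>0$. In $(-\infty,-k]$ both terms of $B\vp$ are non-positive. In $[-k,\infty)$, equation \eqref{eq:riccati} gives
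\[
B\vp_0=(q-1)\,\vp_0^{q/(q-1)}-(\tilde k^2-k^2)\,\vp_0'<(q-1)\,\vp_0^{q/(q-1)}.
\]
As $B(e^h)\le0$ for large $h$, inequality \eqref{eq:adm} holds everywhere if $\delta$ is small. Now let $\tilde k\to k$ and $\delta\to0$.
\end{proof}

\section{Main results}

We start with the exponents $p\ge2$.

\begin{thm}\label{thm:main}
Let $M^{n+1}$, $n\ge2$, be a complete non-compact Riemannian manifold, and $K\subset M$ a compact set with smooth boundary such that $\ric\ge-nk^2$ in $M\setminus K$. Let $p\ge2$, with $p<n+1$ if $k=0$. Then
\begin{equation}\label{eq:main}
\cp_p(K)\le\int_{\ptl K}c_p(H)\,dA.
\end{equation}
Equality holds if and only if, for each component $U$ of $M\setminus K$, either $H\le-k$ on $\ptl U$ or $\bar U$ is isometric to a model end.
\end{thm}

The proof rests on two lemmas, for which we fix some notation. Given a smooth function $w$ and $\eps>0$, let
\[
S=\sqrt{\eps^2+|\nabla w|^2},\qquad X=\frac{\nabla w}S,\qquad x=|X|,\qquad P=I-X\otimes X,\qquad \mm w=\divv X.
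\]
Then $1-x^2=\eps^2/S^2$, the tensor $P$ is positive definite, and
\[
\nabla S=(\nabla^2w)X,\qquad\nabla X=S^{-1}P\,\nabla^2w,\qquad\nabla_XX=S^{-1}P\,\nabla S.
\]
The endomorphism $\nabla X$ is conjugate to the symmetric one $A=S^{-1}P^{1/2}(\nabla^2w)P^{1/2}$. Hence $\tr A=\divv X$, and the Ricci identity gives
\begin{equation}\label{eq:bochner}
\divv(\nabla_XX)=X(\divv X)+|A|^2+\ric(X,X).
\end{equation}
At a given point choose an orthonormal basis $e_0,\dots,e_n$ with $X=xe_0$, and set $\kappa=A_{00}=(1-x^2)w_{00}/S$. Since $e_0(S)=xw_{00}$, we have
\begin{equation}\label{eq:kappa}
\escpr{\nabla_XX,e_0}=x\kappa,\qquad
\escpr{\nabla S,\nabla_XX}\ge\frac{x^2S^3\kappa^2}{\eps^2},\qquad
|A|^2\ge\kappa^2+\frac{(\divv X-\kappa)^2}n.
\end{equation}

In both lemmas $U$ is an unbounded component of $M\setminus K$, $L>0$, $\vp$ is a $q$-admissible function, and $\sg=\vp^{1/(q-1)}$. Note that $\sg$ is an increasing diffeomorphism from $\rr$ onto $(0,\infty)$.

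\begin{lem}\label{lem:exist}
There are a compact domain $D\subset\bar U$, with smooth boundary $\ptl U\sqcup\Gamma$, and a constant $\Lambda$ such that, for all small $\eps>0$, the problem
\begin{equation}\label{eq:pde}
\mm w=n\,\sg^{-1}(S)\ \text{ in }D,\qquad w=0\ \text{ on }\ptl U,\qquad w=L\ \text{ on }\Gamma,
\end{equation}
has a solution $w\in C^\infty(D)$ with $w\ge0$ and $S\le\Lambda$.
\end{lem}

\begin{proof}
Choose $\eta\in(0,1]$ with $n\sg^{-1}(2\eta)<-n(k+2)-1$, and let $R=2+L/\eta$. Take $D$ so large that the distance from $\Gamma$ to $\ptl U$ exceeds $R$. Let $d_0$ and $d_1$ be the distances to $\ptl U$ and to $\Gamma$. We consider $d_0$ in $D$, and $d_1$ in $D\cap\{d_1\le R\}$, so that the segments realizing them lie in $\bar U$. At a point where $d_i=\rho>0$, the function $\rho/2$ plus the distance to the midpoint of such a segment is a smooth upper support function for $d_i$, as in Calabi \cite{Ca}. Its Laplacian at the point is at most $n(k+2/\rho)$. Since $d_i$ is smooth near $\{d_i=0\}$, there is $C_0>0$ such that, in the sense of support functions with unit gradient,
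\begin{equation}\label{eq:lap}
\Delta d_0\le C_0,\qquad\Delta d_1\le C_0,\qquad\Delta d_1\le n(k+2)\ \text{ where }d_1\ge1.
\end{equation}
For a smooth function $d$ with $|\nabla d|=1$ we have
\begin{equation}\label{eq:radial}
\mm(\theta\circ d)=\frac{\theta'\,\Delta d}{(\eps^2+\theta'^2)^{1/2}}+\frac{\eps^2\,\theta''}{(\eps^2+\theta'^2)^{3/2}}.
\end{equation}

Let $\eps<\sg(0)$. We apply the continuity method to
\[
\mm w=n\sg^{-1}(S)-\tau\,n\sg^{-1}(\eps),\qquad w|_{\ptl U}=0,\qquad w|_\Gamma=\ell,
\]
where $(\tau,\ell)$ runs along the segments from $(1,0)$ to $(0,0)$ and from $(0,0)$ to $(0,L)$. At $(1,0)$ a solution is $w=0$. Constants are subsolutions, so every solution satisfies $w\ge0$ by the comparison principle. Every solution also satisfies $\mm w\ge n\sg^{-1}(S)$.

Take $\Lambda_0>\max\{1,\sg(C_0/n)\}$. Then $w\le\Lambda_0d_0$ on $\ptl D$. At an interior maximum of $w-\Lambda_0d_0$ we would have $S\ge\Lambda_0$ and, by \eqref{eq:lap} and \eqref{eq:radial}, $\mm w\le C_0<n\sg^{-1}(S)$, which is impossible. So $w\le\Lambda_0d_0$ in $D$. In the same way, $w\le\ell+\Lambda_1d_1$ in $D\cap\{d_1\le1\}$, where $\Lambda_1=\Lambda_0\max_Dd_0$.

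We also need a lower barrier at $\Gamma$ when $\ell>0$, in which case $\tau=0$. Choose $\eta_1\in(0,\eta]$ with $n\sg^{-1}(2\eta_1)<-C_0-1$. Let $\theta$ be a smooth function with $\theta(0)=0$ and $\eta_1\le\theta'\le\eta$, such that $\theta'=\eta_1$ in $[0,1]$ and $\theta'=\eta$ in $[2,\infty)$. Assume $\eps\le\eta_1$ and $\eps^2|\theta''|\le\eta_1^3$. As $\theta(R)\ge L$, the function $w-\ell+\theta(d_1)$ is non-negative where $d_1=0$ or $d_1=R$. At a local minimum with $0<d_1<R$ we would have $S\le2\theta'(d_1)$. Moreover, \eqref{eq:lap} and \eqref{eq:radial} would give $\mm w\ge-C_0-1$ if $d_1\le1$, and $\mm w\ge-n(k+2)-1$ if $d_1\ge1$. In both cases $\mm w>n\sg^{-1}(S)$, contradicting the equation. So $w\ge\ell-\theta(d_1)$ in $D\cap\{d_1\le R\}$.

These barriers bound $S$ on $\ptl D$ independently of $\eps$, $\tau$ and $\ell$. At an interior maximum of $S$ we have $\divv(\nabla_XX)=S^{-1}\tr(P\nabla^2S)\le0$, and $X(\divv X)=0$ because $\divv X$ is a function of $S$. By \eqref{eq:bochner}, $(\divv X)^2\le(n+1)|A|^2\le n(n+1)k^2$ there, and so $S\le\sg(2k)$. Thus $S\le\Lambda$ in $D$, with $\Lambda$ independent of $\eps$, $\tau$ and $\ell$.

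For fixed $\eps$ the equation is therefore uniformly elliptic on its solutions. The global H\"older gradient estimate and the Schauder estimates \cite[Chs.~13 and 6]{GT} show that the set of parameters for which it is solvable is closed. The linearized operator has no term of order zero, so it is invertible, and the set is also open.
\end{proof}

\begin{lem}\label{lem:key}
Let $a,f\in C^2([0,\infty))$ be non-negative functions vanishing in $[L,\infty)$, with $f(0)>0$. Let $w$ be the solution given by Lemma~\ref{lem:exist}, and $h=\sg^{-1}(S)$. Then, as $\eps\to0$,
\begin{equation}\label{eq:key}
-\int_D\Big\{\big(f'+(q-1)f\big)S^q+a'S+nah\Big\}\,dV\le\int_{\ptl U}\big(f(0)\,\vp(H)+a(0)\big)\,dA+o(1),
\end{equation}
where $a$, $f$ and their derivatives are evaluated at $w$.
\end{lem}

\begin{proof}
We have $\divv X=nh$ and $\vp(h)=S^{q-1}$. Consider the vector field
\[
Z=\vp(h)\,X-\frac{\vp'(h)}n\,\nabla_XX.
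\]
By \eqref{eq:bochner} the terms in $X(h)$ cancel in its divergence. Using also \eqref{eq:kappa}, we get
\begin{align}
\divv Z&=nh\vp-\frac{\vp'}n\big(|A|^2+\ric(X,X)\big)-\frac{\vp''}{n\sg'}\escpr{\nabla S,\nabla_XX},\label{eq:divz}\\
\escpr{\nabla w,Z}&=x^2\Big(S^q-\frac{\vp'}n\,S\kappa\Big),\label{eq:wz}
\end{align}
where $\vp$, $\sg$ and their derivatives are evaluated at $h$. We claim that
\begin{equation}\label{eq:claim}
E:=\divv\big(f(w)Z\big)-\big(f'+(q-1)f\big)S^q\le o(1)\qquad\text{uniformly in }D.
\end{equation}
Since $f$ extends to a non-negative $C^2$ function with compact support in $\rr$, we have $|f'|\le C\sqrt f$. Fix $b>0$. Below, $C$ is independent of $b$ and $\eps$, and $C_b$ is independent of $\eps$.

Where $h\le-b$, formulas \eqref{eq:divz} and \eqref{eq:kappa} give $\divv Z\le\vp'(k^2-\kappa^2/n)$. As $|f'|S|\kappa|-f\kappa^2\le CS^2\le C\Lambda^2$, we get from \eqref{eq:wz}
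\[
E\le C\big(\vp'(h)+S^q\big)\le C\big(\vp'(-b)+\sg(-b)^q\big).
\]
Where $h\ge-b$, the function $h$ takes values in the compact interval $[-b,\sg^{-1}(\Lambda)]$. So $S$ and $\vp''/\sg'$ have positive lower bounds, and $1-x^2\le C_b\eps^2$. By \eqref{eq:kappa}, $|A|^2\ge nh^2-2h\kappa$. Hence, for small $\eps$,
\[
\divv Z\le B\vp+C_b|\kappa|-\frac{\kappa^2}{C_b\,\eps^2}.
\]
Since $B\vp\le(q-1)S^q$ by \eqref{eq:adm}, it follows that
\[
E\le C_b\,\eps^2+C_b\sqrt f\,|\kappa|-\frac{f\kappa^2}{C_b\,\eps^2}\le C_b'\,\eps^2.
\]
Letting first $\eps\to0$ and then $b\to\infty$ proves \eqref{eq:claim}. We also have
\begin{equation}\label{eq:divax}
\divv\big(a(w)X\big)=a'Sx^2+nah=a'S+nah+O(\eps).
\end{equation}

On $\ptl U$ we may take as $e_0$ the unit normal $N$ pointing into $U$, since $w\ge0$ vanishes there. Then $\sum_{i\ge1}w_{ii}=nH|\nabla w|$, so $nh=\tr A=\kappa+nxH$. By \eqref{eq:kappa} and the convexity of $\vp$,
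\[
\escpr{Z,N}=x\big(\vp(h)+\vp'(h)(xH-h)\big)\le\vp(H)+(1-x^2)\,\vp'(h)\,|H|.
\]
The factor $(1-x^2)\vp'(h)$ is at most $\vp'(-b)$ where $h\le-b$, and at most $C_b\eps^2$ elsewhere. Thus $\escpr{Z,N}\le\vp(H)+o(1)$ uniformly on $\ptl U$. Now \eqref{eq:key} follows from \eqref{eq:claim}, \eqref{eq:divax} and the divergence theorem for $f(w)Z+a(w)X$, which vanishes on $\Gamma$.
\end{proof}

To cut off test functions, fix a smooth non-decreasing function $\chi$ that vanishes near $0$ and equals $1$ in $[1,\infty)$, and put $\chi_j(z)=z\chi(jz)$. The derivatives $\chi_j'$ are uniformly bounded, and $\chi_j(z)=z$ for $z\ge1/j$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the inequality it is enough to prove, for each unbounded component $U$, that
\begin{equation}\label{eq:comp}
\cc(U)\le\int_{\ptl U}c_p(H)\,dA.
\end{equation}
Let $\psi_j(t)=\chi_j(e^{-t})$, which vanishes in some interval $[L_j,\infty)$, and
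\[
f_j(t)=e^{-(p-1)t}\int_t^\infty|\psi_j'(\tau)|^p\,e^{(p-1)\tau}\,d\tau.
\]
Then $f_j'+(p-1)f_j=-|\psi_j'|^p$, and $f_j(0)\to1$ by dominated convergence. We apply Lemma~\ref{lem:key} with $q=p$, $a=0$, $f=f_j$ and the function $\vp_j$ of Lemma~\ref{lem:approx}. For a small $\eps_j<1/j$ we obtain a solution $w_j$ in a domain $D_j$ such that $v_j=\psi_j(w_j)$, extended by zero, satisfies
\begin{equation}\label{eq:energy}
\cc(U)\le\int_U|\nabla v_j|^p\,dV\le\int_{D_j}|\psi_j'(w_j)|^pS_j^p\,dV\le f_j(0)\int_{\ptl U}\vp_j(H)\,dA+\frac1j.
\end{equation}
Letting $j\to\infty$ gives \eqref{eq:comp}, and hence \eqref{eq:main}.

Equality in \eqref{eq:main} means equality in \eqref{eq:comp} for every component, bounded or not. This holds for a model end. It also holds if $H\le-k$ on $\ptl U$, since then both sides vanish. Conversely, assume that equality holds in \eqref{eq:comp} and that $H>-k$ somewhere on $\ptl U$. Then $\cc(U)>0$ and $u$ is not constant. By \eqref{eq:energy} the sequence $v_j$ is minimizing, so we may assume \eqref{eq:minseq}. Let $w=-\log u$. Where $v_j>1/j$ we have $w_j=-\log v_j$, and therefore $\nabla w_j\to\nabla w$ almost everywhere.

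Let $T$ be the supremum of those $t$ for which $\{w\le t\}\subset\bar U$ is compact and contains no critical point of $w$. By \eqref{eq:maxp}, $T>0$. For $0<t<T$ the set $\{w\le t\}$ is a collar of $\ptl U$. Let $H_t$ be the mean curvature of $\Sigma_t=\{w=t\}$ with respect to $\nu=\nabla w/|\nabla w|$. Since $c_p(h_j)\le\vp_j(h_j)=S_j^{p-1}$, we have $h_j\le s^{-1}(S_j)$, and so
\[
\divv(v_j^pX_j)\le n\,v_j^p\,s^{-1}(S_j)+p\,v_j^{p-1}\escpr{\nabla v_j,X_j},
\]
where both sides are extended by zero outside $D_j$. The convexity of $c_p$ gives $|s^{-1}(S)|\le C(1+S^{p-1})$, and $\psi_j\le|\psi_j'|$ gives $v_jS_j\le1+|\nabla v_j|$. So the right-hand side is bounded in absolute value by $C(1+|\nabla v_j|^p)$. In $\{0<w<T\}$ we have $X_j\to\nu$ and $S_j\to|\nabla w|>0$ almost everywhere, and by \eqref{eq:minseq} we can pass to the limit in the sense of distributions. We obtain $\divv\nu\le n\,s^{-1}(|\nabla w|)$, that is,
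\begin{equation}\label{eq:oneside}
c_p(H_t)\le|\nabla w|^{p-1}\qquad\text{on }\Sigma_t.
\end{equation}

By \eqref{eq:flux} and the divergence theorem, $\int_{\Sigma_t}|\nabla u|^{p-1}\,dA=\cc(U)$, and the energy of $u$ in $\{w\le t\}$ is $(1-e^{-t})\,\cc(U)$. The set $U_t=\{w>t\}$ is a component of the complement of $K\cup\{w\le t\}$. Gluing $u$ to $e^{-t}$ times a competitor for $\cc(U_t)$, we get $\cc(U)\le(1-e^{-t})\,\cc(U)+e^{-pt}\,\cc(U_t)$. Together with \eqref{eq:comp} for $U_t$, this yields
\[
\int_{\Sigma_t}|\nabla w|^{p-1}\,dA=e^{(p-1)t}\,\cc(U)\le\cc(U_t)\le\int_{\Sigma_t}c_p(H_t)\,dA.
\]
Hence equality holds in \eqref{eq:oneside}, and $|\nabla w|=s(H_t)$ in $\{w<T\}$.

The $p$-harmonicity of $u$ reads $\nu(|\nabla w|)=|\nabla w|^2-mH_t|\nabla w|$. By \eqref{eq:riccati} it follows that $\nu(H_t)=k^2-H_t^2$. The hypersurfaces $\Sigma_t$ move with normal speed $F=|\nabla w|^{-1}$. If $\mathrm{II}$ denotes their second fundamental form, the variation formula for the mean curvature gives
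\[
-\Delta_{\Sigma_t}F=\big(n\,\nu(H_t)+|\mathrm{II}|^2+\ric(\nu,\nu)\big)F
=\big(|\mathrm{II}|^2-nH_t^2+\ric(\nu,\nu)+nk^2\big)F\ge0.
\]
As $\Sigma_t$ is closed, $F$ is constant on each of its components and $\Sigma_t$ is totally umbilical. So the collar over each component of $\ptl U$ is foliated by parallel umbilical hypersurfaces, with constant mean curvatures $y_h'/y_h$ for some $h>-k$. It is therefore an initial part of a model end, and in it $u=\Phi_{p,h}(r)$ by \eqref{eq:logder}.

Suppose $T<\infty$. Then $\{w<T\}$ is bounded, and $|\nabla w|$ has a positive lower bound on its closure. The gradient flow of $w$ extends the collar up to a level $T+\delta$, and $w\ge T+\delta$ outside the larger collar by \eqref{eq:maxp}. This contradicts the definition of $T$. Hence $T=\infty$ and $\bar U$ is a model end.
\end{proof}

\begin{remark}\label{rem:optimal}
The integrand in \eqref{eq:main} is optimal. A model end satisfies $\ric\ge-nk^2$ as soon as $\ric_\Sigma\ge(n-1)(h^2-k^2)$. For any $h>-k$ we can take as $\Sigma$ a small round sphere, and fill it in smoothly with a ball $K$. For $h>k$ we can simply take a geodesic ball in the simply connected space of curvature $-k^2$. So every function $c\ge0$ for which $\cp_p(K)\le\int_{\ptl K}c(H)\,dA$ holds under the hypotheses of Theorem~\ref{thm:main} satisfies $c\ge c_p$.
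\end{remark}

\begin{remark}\label{rem:lens}
Inequality \eqref{eq:main} is false for every $1<p<2$ and $k\ge0$. In the simply connected space of curvature $-k^2$, let $K_0$ be the lens obtained by intersecting two distinct overlapping balls whose boundaries have the same mean curvature $h$. By H\"older's inequality, the potential of $K_0$ has energy at least $c_p(h)\vol(\ptl K_0)$ in the region swept by the normal rays from the two faces. It is not constant in the remaining unbounded wedge, because it is positive and tends to $0$ at infinity. Hence $\cp_p(K_0)>c_p(h)\vol(\ptl K_0)$. Smoothing the $\delta$-neighborhood of $K_0$ gives sets $K_\delta\supset K_0$ with $H=h+O(\delta)$, except in a region of area $O(\delta)$ where $H=O(\delta^{-1})$. That region contributes $O(\delta^{2-p})$ to the integral of $c_p(H)$. So $\int_{\ptl K_\delta}c_p(H)\,dA\to c_p(h)\vol(\ptl K_0)$, while $\cp_p(K_\delta)\ge\cp_p(K_0)$.
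\end{remark}

For $1<p<2$ a sharp comparison still holds, provided the mean curvature is averaged first.

\begin{thm}\label{thm:sub}
Let $M$ and $K$ be as in Theorem~\ref{thm:main}, and $1<p<2$. Assume that
\begin{equation}\label{eq:avg}
\int_{\ptl K}c_2(H)\,dA\le c_2(H_0)\vol(\ptl K)
\end{equation}
for a constant $H_0>-k$. Then
\begin{equation}\label{eq:sub}
\cp_p(K)\le c_p(H_0)\vol(\ptl K).
\end{equation}
Equality holds if and only if every component of $M\setminus\intt(K)$ is isometric to a model end with mean curvature $H_0$.
\end{thm}

\begin{proof}
For $S>0$ let $G(S)=n\,c_2^{-1}(S)/S$, where $c_2^{-1}$ takes values in $(-k,\infty)$. We have $hc_2'(h)\le c_2(h)$. This is clear for $h\le0$. For $h>0$ it holds because $c_2(h)/h=\big(\int_0^\infty y_h(\rho/h)^{-n}d\rho\big)^{-1}$ and $y_h(\rho/h)$ is non-increasing in $h$. It follows that $G'\ge0$. By Lemma~\ref{lem:convex}, $SG''=n(c_2^{-1})''-2G'\le0$, so $G$ is concave.

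In the model end with mean curvature $H_0$ we use the coordinate $t=-\log\Phi_{2,H_0}(r)$, and we regard $S_0=dt/dr$, $J=y_{H_0}^n$ and $\Psi=\Phi_{p,H_0}$ as functions of $t$. By \eqref{eq:logder} with exponent $2$,
\begin{equation}\label{eq:model}
S_0(0)=c_2(H_0),\qquad J'=G(S_0)J,\qquad(JS_0)'=JS_0.
\end{equation}
Also $\int_0^\infty|\Psi'|^pS_0^{p-1}J\,dt=c_p(H_0)$, since this is the energy of $\Phi_{p,H_0}$ per unit area.

Let $\psi=\psi_j=\chi_j\circ\Psi$, which vanishes in some interval $[L,\infty)$. Let $a$, $f$ be the solution, vanishing in $[L,\infty)$, of the linear system
\begin{align*}
a'+\big(G(S_0)-S_0G'(S_0)\big)\,a&=-(2-p)\,|\psi'|^pS_0^{p-1},\\
f'+f&=-G'(S_0)\,a-(p-1)\,|\psi'|^pS_0^{p-2}.
\end{align*}
These functions are $C^2$. Integrating backwards we find $a\ge0$, and then $f\ge0$ and $f(0)>0$. The system and the concavity of $G$ give, for all $S>0$,
\begin{equation}\label{eq:tangent}
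-\big\{(f'+f)S+a'+a\,G(S)\big\}\ge|\psi'|^p\big(S^{p-1}+\Theta(t,S)\big),
\end{equation}
with equality at $S=S_0(t)$, where
\[
\Theta(t,S)=S_0^{p-1}+(p-1)S_0^{p-2}(S-S_0)-S^{p-1}.
\]
As $1<p<2$, the function $\Theta$ is non-negative and vanishes only at $S=S_0(t)$. From \eqref{eq:model} and the equality in \eqref{eq:tangent} we get $\big(J(a+fS_0)\big)'=-|\psi'|^pS_0^{p-1}J$. Therefore
\begin{equation}\label{eq:initial}
a(0)+f(0)\,c_2(H_0)=\int_0^\infty|\psi_j'|^pS_0^{p-1}J\,dt\longrightarrow c_p(H_0)\qquad\text{as }j\to\infty.
\end{equation}

We apply Lemma~\ref{lem:key} in each unbounded component of $M\setminus K$, with $q=2$, these $a$ and $f$, the function $\vp_j\ge c_2$ of Lemma~\ref{lem:approx}, and a small $\eps_j<1/j$. Let $D_j$ be the union of the resulting domains. Put $v_j=\psi_j(w_j)$ in $D_j$, $v_j=1$ in $K$ and in the bounded components, and $v_j=0$ elsewhere. Since $c_2(h_j)\le S_j$, we have $nh_j\le S_jG(S_j)$. So \eqref{eq:key}, \eqref{eq:tangent}, \eqref{eq:avg} and \eqref{eq:initial} imply
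\begin{equation}\label{eq:deficit}
\int_M|\nabla v_j|^p\,dV+\int_{D_j}|\psi_j'(w_j)|^p\,S_j\,\Theta(w_j,S_j)\,dV\le c_p(H_0)\vol(\ptl K)+o(1)
\end{equation}
as $j\to\infty$. This proves \eqref{eq:sub}.

Assume that equality holds. Then $v_j$ is minimizing and the second integral in \eqref{eq:deficit} tends to $0$. Let $w=\Psi^{-1}(u)$. By \eqref{eq:minseq}, along a subsequence $w_j\to w$ and $S_j\to|\nabla w|$ almost everywhere in the unbounded components. Fatou's lemma and the continuity of $\nabla w$ show that, at each point, $|\nabla w|$ is either $0$ or $S_0(w)$. So in each component $U$ either $u\equiv1$ or $|\nabla w|\equiv S_0(w)$.

In the second case $u=\Phi_{p,H_0}(\rho)$, where $\rho\ge0$ is smooth, vanishes exactly on $\ptl U$, and has $|\nabla\rho|=1$. By completeness, the flow of $\nabla\rho$ identifies $\bar U$ with $\ptl U\times[0,\infty)$. As $u$ is $p$-harmonic, $\Delta\rho=n\,y_{H_0}'(\rho)/y_{H_0}(\rho)$. The Bochner formula for $\rho$ then reads
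\[
\Big(|\nabla^2\rho|^2-\frac{(\Delta\rho)^2}n\Big)+\big(\ric(\nabla\rho,\nabla\rho)+nk^2\big)=0.
\]
Both terms are non-negative, so the level sets of $\rho$ are umbilical and $\bar U$ is a model end with mean curvature $H_0$. Such a component contributes $c_p(H_0)\vol(\ptl U)$ to the capacity, and a component with $u\equiv1$ contributes nothing. Hence equality in \eqref{eq:sub} holds exactly when all components are model ends with mean curvature $H_0$.
\end{proof}

\begin{remark}
If $k=0$ or $n=2$, then $c_2(h)$ is a multiple of $(h+k)_+$, and \eqref{eq:avg} just says that the average of $\max\{H,-k\}$ is at most $H_0$. If $k>0$ and $n\ge3$, the constant in \eqref{eq:sub} is still sharp for each $H_0$, but we do not know whether \eqref{eq:avg} is the weakest averaged hypothesis that implies it.
\end{remark}

\section{The Euclidean and hyperbolic models}

For $k=0$ the two theorems determine exactly which power means of $H_+$ can replace the constant $H_0$ in \eqref{eq:hpr}.

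\begin{cor}\label{cor:flat}
Let $K$ be a compact set with smooth boundary in a complete non-compact manifold $M^{n+1}$ with $\ric\ge0$. If $1<p<n+1$ and $\la\ge\max\{1,p-1\}$, then
\begin{equation}\label{eq:flat}
\frac{\cp_p(K)}{\vol(\ptl K)}\le\Big(\frac{n+1-p}{p-1}\Big)^{p-1}\bigg(\frac1{\vol(\ptl K)}\int_{\ptl K}H_+^\la\,dA\bigg)^{(p-1)/\la}.
\end{equation}
If $0<\la<\max\{1,p-1\}$, the inequality fails in $\rr^{n+1}$, even with a larger constant.
\end{cor}

\begin{proof}
For $\la=\max\{1,p-1\}$, use \eqref{eq:explicit} and Theorems~\ref{thm:main} and \ref{thm:sub}, letting $H_0\downarrow0$ in the latter if $H_+\equiv0$. Larger values of $\la$ follow by H\"older's inequality.

If $\la<1$, take a cube with its edges and corners rounded at scale $\delta$. Then $\int H_+^\la\,dA=O(\delta^{1-\la})$, while the area and the capacity have positive limits. If $\la<p-1$, take the union of a unit ball and about $\delta^{\la-n}$ balls of radius $\delta$, all very far from each other. The area and $\int H^\la\,dA$ stay between positive constants, while the capacity is of order $\delta^{\la-n}\delta^{n+1-p}\to\infty$.
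\end{proof}

\begin{remark}
For $p=2$ and $\la=1$ one cannot replace $H_+$ by $H$. Removing many small open balls from the interior of $K\subset\rr^{n+1}$ leaves the capacity unchanged and makes $\int_{\ptl K}H\,dA$ negative.
\end{remark}

For $k=1$ and $n=2$ we have $c_2(h)=(1+h)_+$, and we obtain a hyperbolic form of \eqref{eq:szego}.

\begin{cor}\label{cor:three}
Let $K$ be a compact set with smooth boundary in a complete non-compact $3$-manifold with $\ric\ge-2$. Then
\[
\cp_2(K)\le\int_{\ptl K}(1+H)_+\,dA.
\]
\end{cor}

In the model spaces themselves, equality singles out balls.

\begin{cor}\label{cor:balls}
Let $M$ be $\rr^{n+1}$ with $k=0$, or $\hh^{n+1}$ with $k=1$, and assume that $M\setminus K$ is connected. Then equality holds in \eqref{eq:main} if and only if $K$ is a geodesic ball.
\end{cor}

\begin{proof}
At a point of $K$ farthest from a given origin we have $H>0$. By Theorem~\ref{thm:main}, equality holds if and only if $M\setminus\intt(K)$ is a model end. In that case $\ptl K$ is closed, connected and totally umbilical, and so it is a geodesic sphere. Conversely, the exterior of a geodesic ball is a model end.
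\end{proof}

\end{document}
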